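\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hel}{{\mathcal H}_{\rm el}}
\newcommand{\Hph}{H_{\rm ph}}
\newcommand{\Nph}{N_{\rm ph}}
\newcommand{\Pph}{P_{\rm ph}}
\newcommand{\Pel}{\Pi_{\rm el}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of\\ dressed mobile atoms and ions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amour, Gr\'ebert and Guillot proved that a moving atom, weakly coupled
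to the quantized electromagnetic field, has a ground state at every
small total momentum, and they bounded its multiplicity. They obtained
the same result for positive ions under an infrared condition. We give
a short proof of both theorems under the original hypotheses. It rests
on a bound for the number of photons that holds for all states, and in
particular for approximate eigenvectors. As a result, no ground state
of a regularized model has to be constructed.
\end{abstract}

\tableofcontents

\section{Introduction.}\label{s1}

In \cite{AGG} L.~Amour, B.~Gr\'ebert and J.-C.~Guillot study $N$
electrons and a nucleus of finite mass and atomic number $Z$, with their
spins, coupled to the radiation field. Let $H(P)$ be the Hamiltonian at
total momentum $P$. They show that, for small $P$ and weak coupling,
$H(P)$ has a ground state, whose multiplicity is at most that of the
uncoupled atom. No infrared regularization is required when $N=Z$.

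Their proof follows the scheme used for fixed nuclei in
\cite{BFS98,BFS99}. One constructs a ground state of an infrared
regularized Hamiltonian, bounds its number of photons, and removes the
regularization. The first step is long. It relies on localization in
Fock space \cite{DG,FGS}, and it is only sketched in
\cite[Lemma 4.8]{AGG}. Exponential decay is adapted from \cite{BFS98}.
For the multiplicity bound, and for the justification of the pull
through formula, the reader is referred to \cite{Hi}.

In this paper we show that the first step can be omitted. We add $\nu$
times the photon number $\Nph$ to $H(P)$, subtract the bottom of the
spectrum, and call the result $T_\nu$. If $g$ is the coupling constant,
we prove that
\begin{equation}\label{intro}
\norm{\Nph^{1/2}\psi}\leq C|g|\,\norm{\psi}+C\nu^{-2}\norm{T_\nu\psi}
\end{equation}
for \emph{every} $\psi$ in the domain of $T_\nu$. The large factor
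$\nu^{-2}$ is harmless. Since $0$ belongs to the spectrum of $T_\nu$,
there are unit vectors with $\norm{T_\nu\psi_\nu}\leq\nu^3$, and any
weak limit of them as $\nu\to0$ turns out to be a ground state of
$H(P)$. The version of \eqref{intro} for $\nu=0$ gives the multiplicity
bound. Moreover an inequality of this kind only has to be checked on a
core, where the pull through formula is an algebraic identity. We use
neither localization in Fock space, nor discretization of the photon
momenta, nor exponential decay, nor any regularity of the cutoff function
or of the polarization vectors. Apart from textbook facts, the only
result we quote is Zhislin's theorem for the atom without photons, which
is also the starting point of \cite{AGG}.

The model has been studied further by M.~Loss, T.~Miyao and H.~Spohn
\cite{LMS}. They allow arbitrary coupling, but assume a binding condition
and an energy inequality, and they prove the latter only without spin
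and Fermi statistics. They start from ground states for massive photons
and use the compactness method of \cite{GLL}, as do D.~Hasler and
O.~Siebert \cite{HS} for a single charge at $P=0$. A moving two-level
atom is treated by the renormalization group in \cite{FFS}. Uniqueness
of the ground state of hydrogen is proved in \cite{AF}. For the absence
of ground states of moving ions without infrared regularization, see
\cite{HH}.

Most of our ingredients are known. Proving that a weak limit is nonzero
through its overlap with the uncoupled ground states is the method of
\cite{AH,BFS98,BFS99,AGG}. Photon number bounds are used to control
multiplicities in \cite{Hi}. The pull through formula at fixed momentum,
and the type of energy inequality that goes with it, come from
J.~Fr\"ohlich \cite{Fr}. Subtracting a dipole term from the annihilation
operator is the device of \cite{BFS99,GLL}, adapted to moving atoms in
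\cite{AGG}. The idea of replacing the dipole by a bounded function that
depends on the photon momentum is taken from I.~M.~Sigal \cite{Si}.
Lemma \ref{lloc} is an elementary case of the Agmon type argument of
\cite{BFS98,Gr}. Our contribution is to apply these tools to approximate
eigenvectors, so that the regularized ground state is no longer needed.
We do not know of an earlier proof that proceeds in this way.

\section{The model and its self-adjointness.}\label{s2}

\subsection{The Hamiltonian.}\label{s2.1}

The indices $j=1,\dots,N$ label the electrons and $j=N+1$ labels the
nucleus. We set
\[
m_j=m,\qquad z_j=1,\qquad S_j=-\frac{1}{2m}\vec\sigma_j\qquad(j\leq N),
\]
\[
m_{N+1}=m_{\rm ncl},\qquad z_{N+1}=-Z,\qquad
S_{N+1}=\frac{g_{\rm ncl}Z}{2m_{\rm ncl}}S ,
\]
and $M=\sum_jm_j$. Here $\vec\sigma_j$ is the vector of Pauli matrices of
the $j$th electron, $S$ is a vector of three hermitian matrices on
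$\C^d$, and $g_{\rm ncl}\in\R$.

Let $\F$ be the symmetric Fock space over $L^2(\R^3\times\{1,2\})$, with
vacuum $\Omega$. We suppress the polarization index, so that $\int dk$
includes the sum over it. The energy, momentum and number of the photons
are $\Hph=\dG(|k|)$, $\Pph=\dG(k)$ and $\Nph=\dG(1)$. The polarization
vectors $\eps(k)$ are real, measurable, of length one and orthogonal to
$k$. The fields are
\begin{align*}
A(x)&=\int\bigl(\gamma(k)\,\eps(k)\,e^{-ik\cdot x}a^*(k)
      +{\rm h.c.}\bigr)\,dk,
      \qquad \gamma(k)=\frac{\rho(k)}{2\pi|k|^{1/2}},\\
B(x)&=\int\bigl(-i\gamma(k)\,k\wedge\eps(k)\,e^{-ik\cdot x}a^*(k)
      +{\rm h.c.}\bigr)\,dk .
\end{align*}
As in \cite{AGG}, the cutoff function $\rho$ is only required to satisfy
\begin{equation}\label{rho}
\int_{|k|\leq1}\frac{|\rho(k)|^2}{|k|^2}\,dk
+\int_{|k|\geq1}|k|\,|\rho(k)|^2\,dk<\infty .
\end{equation}
Equivalently, $|k|^s\gamma\in L^2$ for $-\frac12\leq s\leq1$. The
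Hamiltonian of the system is
\begin{equation}\label{full}
\sum_{j=1}^{N+1}\Bigl\{\frac{1}{2m_j}
\bigl(-i\nabla_{x_j}-gz_jA(x_j)\bigr)^2+gS_j\cdot B(x_j)\Bigr\}+V+\Hph ,
\end{equation}
where $V=e^2\sum_{i<j}z_iz_j|x_i-x_j|^{-1}$. The charge $e\neq0$ is
fixed and $g$ is a real parameter.

\subsection{The reduced Hamiltonian.}\label{s2.2}

The positions $y_j$ relative to the center of mass range over
\[
X=\Bigl\{y\in(\R^3)^{N+1}:\ \sum_jm_jy_j=0\Bigr\},
\]
which we equip with the Euclidean norm. The relative momenta
\begin{equation}\label{pj}
p_j=-i\Bigl(\nabla_{y_j}-\frac{m_j}{M}\sum_l\nabla_{y_l}\Bigr)
\end{equation}
are tangent to $X$ and satisfy $\sum_jp_j=0$. Let $\Hel$ be the space of
functions in $L^2(X;(\C^2)^{\otimes N}\otimes\C^d)$ that are
antisymmetric in the electrons. Operators that refer to one particle,
such as $p_j$, act in the whole $L^2$ space.

The fiber of \eqref{full} at total momentum $P$ is obtained by replacing
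$x_j$ with $y_j$ and the momentum of the center of mass with $P-\Pph$.
It acts in $\Hel\otimes\F$ and reads
\begin{align}
H(P)&=\sum_{j=1}^{N+1}\Bigl\{\frac{\pi_j(P)^2}{2m_j}
      +gS_j\cdot B(y_j)\Bigr\}+V+\Hph,\label{HP}\\
\pi_j(P)&=p_j+\frac{m_j}{M}(P-\Pph)-gz_jA(y_j).\label{pi}
\end{align}
This is the operator that is written in Jacobi coordinates in
\cite[Section 2.2]{AGG}.

From now on $N\leq Z$. We use two classical facts about the
Schr\"odinger operator $h=\sum_jp_j^2/2m_j+V$ in $\Hel$.
\begin{itemize}
\item[(h1)] (Kato) $h$ is essentially self-adjoint on the smooth
compactly supported functions in $\Hel$, and $\sum_jp_j^2\leq c_1h+c_2$
for some $c_1,c_2>0$.
\item[(h2)] (Zhislin \cite{Z1,Z2}) $\inf\spec h$ is an isolated
eigenvalue of finite multiplicity.
\end{itemize}
We add a constant to $V$ so that $\inf\spec h=0$. Let $\Pel$ be the
projection onto $\ker h$, and let $\delta>0$ be the distance from $0$ to
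the rest of the spectrum. Then
\begin{equation}\label{gap}
h\geq\delta(1-\Pel).
\end{equation}

For $0\leq\nu\leq1$ we put $\omega=\omega(k)=|k|+\nu$ and
$F_\nu=\dG(\omega)$, and we define
\[
H_\nu(P)=H(P)+\nu\Nph,\qquad
K_\nu(P)=h+\frac{(P-\Pph)^2}{2M}+F_\nu .
\]
Thus $H_\nu(P)=K_\nu(P)$ when $g=0$. Let $\D$ be the linear span of the
vectors $\varphi\otimes\Phi$, where $\varphi\in\Hel$ is smooth with
compact support, and $\Phi$ is a bounded $n$-photon wave function with
compact support, for some $n\geq0$. This is a core for every $K_\nu(P)$.

Throughout the paper $|g|\leq1$, and $C$ denotes constants that depend
only on $\rho$ and on the parameters of the atom. They never depend on
$g$, $P$, $k$, $\nu$, or on the parameter $\sigma$ introduced below.

\begin{lemma}\label{lsa}
Assume \eqref{rho}. Let $P\in\R^3$, $\nu\in[0,1]$ and $\psi\in\D$, and
write $K=K_\nu(P)$, $I=H_\nu(P)-K$. Then
\begin{align}
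\sum_j\norm{\pi_j(P)\psi}^2&\leq C\ip{\psi}{(K+1)\psi},\label{kin}\\
|\ip{\psi}{I\psi}|&\leq C|g|\,\ip{\psi}{(K+1)\psi},\label{form}\\
\norm{I\psi}&\leq C|g|\,\norm{(K+1)\psi}.\label{op}
\end{align}
Hence, for $|g|$ small independently of $P$ and $\nu$, the operator
$H_\nu(P)$ is self-adjoint on $D(K)$ and bounded below, and $\D$ is a
core for it.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
$\norm{a(G)^n\phi}\leq\norm{|k|^{-1/2}G}^n\norm{F_\nu^{n/2}\phi}$ for
$n=1,2$. By the commutation relations and \eqref{rho}, this yields the
usual bounds, uniformly in $x$:
\[
\norm{A(x)\phi}+\norm{B(x)\phi}\leq C\norm{(F_\nu+1)^{1/2}\phi},\qquad
\norm{A(x)^2\phi}\leq C\norm{(F_\nu+1)\phi}.
\]
Let $\pi_j^0$ be \eqref{pi} with $g=0$. By (h1),
$\norm{\pi_j^0\psi}\leq C\norm{(K+1)^{1/2}\psi}$. Since $k\cdot\eps=0$,
\[
I=\sum_j\Bigl\{-\frac{gz_j}{m_j}A(y_j)\cdot\pi_j^0
+\frac{g^2z_j^2}{2m_j}A(y_j)^2+gS_j\cdot B(y_j)\Bigr\}.
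\]
Now \eqref{kin} and \eqref{form} follow from $F_\nu\leq K$. For
\eqref{op} we also use that $F_\nu$ commutes with $\pi_j^0$ and $K$,
whence $\norm{(F_\nu+1)^{1/2}\pi_j^0\psi}\leq C\norm{(K+1)\psi}$. The
last assertion is the Kato--Rellich theorem.
\end{proof}

\section{Main results.}\label{s3}

We write $m(\cdot)$ for the multiplicity of the bottom of the spectrum as
an eigenvalue, and we set
\begin{equation}\label{P0}
\eta=\tfrac18\min(M,\delta),\qquad P_0=\sqrt{M\eta}.
\end{equation}
The following statements are Theorems 3.1 and 3.2 of \cite{AGG}.

\begin{theorem}[Atoms]\label{tatom}
Let $N=Z$ and assume \eqref{rho}. There is $g_0>0$ such that, whenever
$|g|\leq g_0$ and $|P|\leq P_0$, the operator $H(P)$ has a ground state
and $m(H(P))\leq m(h)$.
\end{theorem}

\begin{theorem}[Positive ions]\label{tion}
Let $N<Z$. Assume \eqref{rho} and
\begin{equation}\label{IR}
\int_{|k|\leq1}\frac{|\rho(k)|^2}{|k|^3}\,dk<\infty .
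\end{equation}
Then the conclusion of theorem \ref{tatom} holds.
\end{theorem}

\begin{remark}
The explicit smallness condition on $g$ that ensures self-adjointness in
\cite{AGG} is absorbed here in the choice of $g_0$. The radius $P_0$ is
explicit and does not depend on $\rho$. The Coulomb potential may be
replaced by any real potential on $X$, symmetric in the electrons, for
which {\rm(h1)} and {\rm(h2)} hold.
\end{remark}

We do not return to the corollaries on asymptotic fields in \cite{AGG},
nor to the variant with a constant magnetic field.

\section{Proof of theorem \ref{tatom}.}\label{s4}

In this section $N=Z$. We fix $P$ with $|P|\leq P_0$ and write
\[
E_\nu=\inf\spec H_\nu(P),\qquad T_\nu=H_\nu(P)-E_\nu\geq0 .
\]
The ground states of $H(P)$ are the nonzero vectors in $\ker T_0$. For
$0<\sigma\leq1$ let $N_{\nu,\sigma}=\dG(1_{\{\omega\geq\sigma\}})$ be the
number of photons with $|k|+\nu\geq\sigma$. We shall deduce theorem
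\ref{tatom} from the following result.

\begin{theorem}\label{tkey}
There are $g_1>0$ and $C_0>0$, independent of $P$, such that the
following holds for $|g|\leq g_1$ and $\nu\in[0,1]$.
\begin{itemize}
\item[(i)] For every $P'\in\R^3$,
\[
H_\nu(P')-E_\nu\geq\tfrac12K_\nu(P')-\eta .
\]
\item[(ii)] For every $\sigma\in(0,1]$ and every $\psi\in D(T_\nu)$,
\[
\norm{N_{\nu,\sigma}^{1/2}\psi}\leq
C_0\bigl(|g|\,\norm{\psi}+\sigma^{-2}\norm{T_\nu\psi}\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of theorem \ref{tatom}]
Take $g_0=\min\{g_1,(2C_0)^{-1}\}$. Let $\Pi$ be the projection onto
$\ker h\otimes\Omega$, which has rank $m(h)$. We have
$1-\Pi\leq(1-\Pel)+\Nph$. By \eqref{gap} and (i),
$\delta(1-\Pel)\leq K_\nu(P)\leq2T_\nu+2\eta$. Hence every unit vector
$\psi\in D(T_\nu)$ satisfies
\begin{equation}\label{overlap}
\norm{\Pi\psi}^2\geq\frac34-\frac2\delta\norm{T_\nu\psi}
-\norm{\Nph^{1/2}\psi}^2 .
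\end{equation}

\emph{Existence.} Let $\nu>0$. Since $0\in\spec T_\nu$ and $\D$ is a
core, there is a unit vector $\psi_\nu\in\D$ with
$\norm{T_\nu\psi_\nu}\leq\nu^3$. As $N_{\nu,\nu}=\Nph$, assertion (ii)
with $\sigma=\nu$ gives $\norm{\Nph^{1/2}\psi_\nu}\leq\frac12+C_0\nu$.
Let $\psi$ be a weak limit of $\psi_\nu$ along a sequence $\nu\to0$.
Because $\Pi$ has finite rank, \eqref{overlap} gives
$\norm{\Pi\psi}^2\geq\frac12$. Thus $\psi\neq0$.

For each unit vector $\phi\in\D$ we have
$E_\nu\leq\ip{\phi}{H(P)\phi}+\nu\ip{\phi}{\Nph\phi}$, and so
$\limsup_{\nu\to0}E_\nu\leq E_0$. Since $H(P)\leq H_\nu(P)$,
\[
\norm{T_0^{1/2}\psi_\nu}^2\leq\nu^3+E_\nu-E_0 ,
\]
and therefore $T_0^{1/2}\psi_\nu\to0$. The graph of $T_0^{1/2}$ is weakly
closed, so $T_0^{1/2}\psi=0$. Hence $\psi$ is a ground state.

\emph{Multiplicity.} Let $\psi$ be any unit vector in $\ker T_0$. Apply
(ii) with $\nu=0$ and let $\sigma\to0$. By monotone convergence
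$\norm{\Nph^{1/2}\psi}\leq\frac12$, so $\Pi\psi\neq0$ by
\eqref{overlap}. Thus $\Pi$ is injective on $\ker T_0$, and
$m(H(P))\leq m(h)$.
\end{proof}

It remains to prove theorem \ref{tkey}. From here on $\nu$ is fixed, and
we write $E$, $T$, $F$, $\pi_j$ for $E_\nu$, $T_\nu$, $F_\nu$,
$\pi_j(P)$.

\subsection{Proof of (i) of theorem \ref{tkey}.}\label{s4.1}

Choose $g_1$ so small that, for $|g|\leq g_1$, the last assertion of
lemma \ref{lsa} holds and the factor $C|g|$ in \eqref{form} is at most
$\min(\frac12,\frac\eta8)$. Then, for all $P'$,
\[
\tfrac12K_\nu(P')-\tfrac\eta8\leq H_\nu(P')
\leq\tfrac32K_\nu(P')+\tfrac\eta8 .
\]
We test the upper bound, at $P'=P$, on a unit vector of
$\ker h\otimes\Omega$. This gives
$E\leq\frac{3P^2}{4M}+\frac\eta8\leq\frac78\eta$, and (i) follows from the
lower bound. \qed

\subsection{Two estimates.}\label{s4.2}

The first lemma says that the emission of a photon costs energy.

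\begin{lemma}\label{len}
For every $k\neq0$, the operator $L=H_\nu(P-k)+\omega(k)-E$ satisfies
$L\geq\omega(k)/2$.
\end{lemma}

\begin{proof}
It suffices to show that $H_\nu(P-k)-E\geq-|k|/2$. By (i),
$H_\nu(P')-E\geq-M/8$ for all $P'$, which settles the case $|k|\geq M/2$.
Otherwise write $k=tq$ with $|q|=M/2$ and $0<t<1$. The operator
$H_\nu(P')-|P'|^2/2M$ is an affine function of $P'$. Hence, on $\D$,
\begin{align*}
H_\nu(P-k)-E&=(1-t)T+t\bigl(H_\nu(P-q)-E\bigr)-t(1-t)\frac{q^2}{2M}\\
&\geq-\frac{tM}{8}-\frac{tM}{8}=-\frac{|k|}{2}.\qedhere
\end{align*}
\end{proof}

The second lemma bounds the size of the atom.

\begin{lemma}\label{lloc}
Let $0<\sigma\leq1$ and $w(y)=1+\min(|y|,\sigma^{-1})$. For $\psi\in\D$,
\[
\norm{w\psi}+\sum_j\norm{w\,\pi_j\psi}\leq C\,[\psi],
\qquad\text{where}\quad[\psi]=\norm{\psi}+\sigma^{-2}\norm{T\psi}.
\]
\end{lemma}

\begin{proof}
Since $\Pel$ has finite rank, we can fix $R>0$ with
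$\norm{\Pel1_{\{|y|\geq R\}}}^2\leq\frac12$. Convolve
$s\mapsto\min\{(s-R)_+,\sigma^{-1}\}$ with a smooth probability density
supported in $[0,1]$, and evaluate the result at $s=|y|$. This gives a
smooth function $f$ on $X$, symmetric in the electrons, with
\[
f=0\ \text{ for }|y|\leq R,\qquad0\leq f\leq\sigma^{-1},\qquad
|\nabla f|\leq1,\qquad w\leq f+R+2 .
\]
We have $f\psi\in\D$ and $\norm{\Pel f\psi}^2\leq\frac12\norm{f\psi}^2$.
By (i) and \eqref{gap},
\[
\ip{f\psi}{Tf\psi}\geq\Bigl(\frac\delta4-\eta\Bigr)\norm{f\psi}^2
\geq\frac\delta8\norm{f\psi}^2 .
\]
On the other hand $f$ commutes with all the terms of $T$ except the
kinetic ones, and $[\pi_j,f]=[p_j,f]$ is a function bounded by $C$.
Expanding $\norm{\pi_jf\psi}^2$ gives the IMS formula
\[
\ip{f\psi}{Tf\psi}={\rm Re}\,\ip{f^2\psi}{T\psi}
+\sum_j\frac{\norm{[p_j,f]\psi}^2}{2m_j}\leq C\,[\psi]^2 .
\]
Therefore $\ip{\phi}{(T+1)\phi}\leq C\,[\psi]^2$ for $\phi=f\psi$, and
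the same is clearly true for $\phi=\psi$. By \eqref{kin} and (i), it
follows that $\norm{\phi}+\sum_j\norm{\pi_j\phi}\leq C\,[\psi]$ for both
vectors. We conclude with $w\leq f+R+2$ and
$f\pi_j\psi=\pi_jf\psi-[p_j,f]\psi$.
\end{proof}

\subsection{Proof of (ii) of theorem \ref{tkey}.}\label{s4.3}

By (i) we have $\sigma N_{\nu,\sigma}\leq F\leq2T+2\eta$. So both sides
of (ii) are continuous in the graph norm of $T$, and we may assume that
$\psi\in\D$.

For a vector $\phi$ with finitely many photons, $a(k)\phi$ is defined for
almost every $k$ by $(a(k)\phi)_{n-1}=\sqrt n\,\phi_n(k,\cdot)$. We have
\begin{equation}\label{number}
\norm{N_{\nu,\sigma}^{1/2}\psi}^2
=\int_{\omega\geq\sigma}\norm{a(k)\psi}^2\,dk .
\end{equation}
We fix $k$ with $\omega=\omega(k)\geq\sigma$, and write $\gamma$, $\eps$
for $\gamma(k)$, $\eps(k)$. The relations
\begin{align*}
a(k)\Pph&=(\Pph+k)a(k),&[a(k),A(x)]&=\gamma\,\eps\,e^{-ik\cdot x},\\
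a(k)F&=(F+\omega)a(k),&[a(k),B(x)]&=-i\gamma\,k\wedge\eps\,e^{-ik\cdot x}
\end{align*}
will only be applied to $\psi$ and $\pi_j\psi$. These vectors have
finitely many photons, so the relations are identities between wave
functions, valid for almost every $k$.

\medskip\noindent\emph{Step 1: the pull through formula.} Define
\[
u(y)=\sum_{j=1}^{N+1}z_je^{i\omega\eps\cdot y_j},\qquad
b=a(k)-\frac{g\gamma}{\omega}\,u .
\]
The function $u/\omega$ is a bounded substitute for the dipole term
$i\eps\cdot\sum_jz_jy_j$. It is smooth and symmetric in the electrons, so
$b\psi\in\D$. By \eqref{pj},
\[
[p_j,u]=\omega\eps\Bigl(z_je^{i\omega\eps\cdot y_j}-\frac{m_j}{M}u\Bigr).
\]
With $\pi_j'=\pi_j(P-k)=\pi_j-\frac{m_j}{M}k$, we obtain
\begin{equation}\label{r}
\pi_j'b-b\,\pi_j=g\gamma\,r_j,\qquad
r_j=z_j\eps\bigl(e^{-ik\cdot y_j}-e^{i\omega\eps\cdot y_j}\bigr)
+\frac{m_j}{M}\Bigl(\eps+\frac k\omega\Bigr)u .
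\end{equation}
Also $(F+\omega)b-bF=-g\gamma u$, and $b$ commutes with $V$. Let $L$ be
as in lemma \ref{len}. Using \eqref{r} twice in each kinetic term, we
find
\begin{equation}\label{pull}
Lb\psi=bT\psi+g\gamma\,W\psi,
\end{equation}
where
\[
W=\sum_j\frac{\pi_j'\cdot r_j+r_j\cdot\pi_j}{2m_j}-u
+i\sum_jS_j\cdot(k\wedge\eps)\,e^{-ik\cdot y_j}.
\]
Since $L$ is invertible, \eqref{pull} can be written as
\begin{equation}\label{ak}
a(k)\psi=g\gamma\Bigl(\frac{u\psi}{\omega}+L^{-1}W\psi
-\frac{L^{-1}uT\psi}{\omega}\Bigr)+L^{-1}a(k)T\psi .
\end{equation}

\medskip\noindent\emph{Step 2: the terms of order $g$.} As
$|k|\leq\omega$,
\begin{equation}\label{bdd}
|u|+|r_j|\leq C,\qquad|\nabla u|+|\nabla r_j|\leq C\omega .
\end{equation}
We now use neutrality, for the only time. It gives $u(0)=N-Z=0$, and
hence $r_j(0)=0$. Since $\omega\geq\sigma$, \eqref{bdd} then implies
\begin{equation}\label{neutral}
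|u|+|r_j|\leq C\min(1,\omega|y|)\leq C\omega\,w .
\end{equation}
The difference
\[
\pi_j'\cdot r_j-r_j\cdot\pi_j
=\sum_{\alpha=1}^3[p_{j,\alpha},r_{j,\alpha}]-\frac{m_j}{M}\,k\cdot r_j
\]
is a function, bounded by $C\omega$ according to \eqref{bdd}. The spin
term of $W$ is also bounded by $C\omega$. By \eqref{neutral} and lemma
\ref{lloc},
\begin{equation}\label{W}
\norm{u\psi}+\norm{W\psi}
\leq C\omega\Bigl(\norm{w\psi}+\sum_j\norm{w\,\pi_j\psi}\Bigr)
\leq C\omega\,[\psi].
\end{equation}
Lemma \ref{len} gives $\norm{L^{-1}}\leq2/\omega$. In particular
$\omega^{-1}\norm{L^{-1}uT\psi}\leq C\sigma^{-2}\norm{T\psi}$. Thus
\eqref{ak} yields
\begin{equation}\label{point}
\norm{a(k)\psi}\leq C|g|\,|\gamma(k)|\,[\psi]+\norm{L^{-1}a(k)T\psi}.
\end{equation}

\medskip\noindent\emph{Step 3: the remainder.} By (i) with $P'=P-k$, and
because $L\geq\sigma/2$, we have
$F+\omega\leq2L+2\eta\leq C\sigma^{-1}L$. Therefore
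$\norm{(F+\omega)^{1/2}L^{-1}}\leq C\sigma^{-1}$. Put $\phi=T\psi$.
Taking the adjoint and using $\omega\geq\sigma$, we get
\[
\norm{L^{-1}a(k)\phi}^2\leq
C\sigma^{-3}\,\omega\,\norm{(F+\omega)^{-1/2}a(k)\phi}^2 .
\]
The right-hand side is integrable in $k$. Indeed, by the symmetry of
$\phi_n$,
\begin{multline*}
\int\omega(k)\,\norm{(F+\omega(k))^{-1/2}a(k)\phi}^2\,dk\\
=\sum_{n\geq1}\int\frac{n\,\omega(k_1)}{\omega(k_1)+\dots+\omega(k_n)}
\norm{\phi_n(k_1,\dots,k_n)}^2\,dk_1\cdots dk_n
=\sum_{n\geq1}\norm{\phi_n}^2 .
\end{multline*}
We insert this in \eqref{point} and take the $L^2$ norm over
$\{\omega\geq\sigma\}$. By \eqref{number},
\[
\norm{N_{\nu,\sigma}^{1/2}\psi}\leq
C|g|\,\norm{\gamma}_{L^2}\,[\psi]+C\sigma^{-3/2}\norm{T\psi}.
\]
Since $\gamma\in L^2$ by \eqref{rho}, this proves (ii). The proofs of
theorems \ref{tkey} and \ref{tatom} are complete. \qed

\section{Proof of theorem \ref{tion}.}\label{s5}

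The hypothesis $N=Z$ entered section \ref{s4} only through
\eqref{neutral}. When $N<Z$ we replace that inequality with
\[
|u|+|r_j|\leq C\leq C|k|^{-1}\omega\,w ,
\]
which follows from \eqref{bdd}. The two bounds in \eqref{W} are then
multiplied by $1+|k|^{-1}$, and \eqref{point} holds with
$(1+|k|^{-1})\gamma$ in place of $\gamma$. This function belongs to $L^2$
by \eqref{rho} and \eqref{IR}. Hence theorem \ref{tkey} remains true, and
theorem \ref{tion} follows from it exactly as theorem \ref{tatom} did.
\qed

\begin{thebibliography}{99}

\bibitem{AF} L.~Amour and J.~Faupin.
Hyperfine splitting in non-relativistic QED: uniqueness of the dressed
hydrogen atom ground state.
{\em Comm. Math. Phys.}, 319:425--450, 2013.

\bibitem{AGG} L.~Amour, B.~Gr\'ebert, and J.-C.~Guillot.
The dressed mobile atoms and ions.
{\em J. Math. Pures Appl.}, 86:177--200, 2006.
Statements are numbered as in arXiv:math-ph/0507052.

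\bibitem{AH} A.~Arai and M.~Hirokawa.
On the existence and uniqueness of ground states of a generalized
spin-boson model.
{\em J. Funct. Anal.}, 151:455--503, 1997.

\bibitem{BFS98} V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal.
Quantum electrodynamics of confined nonrelativistic particles.
{\em Adv. Math.}, 137:299--395, 1998.

\bibitem{BFS99} V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal.
Spectral analysis for systems of atoms and molecules coupled to the
quantized radiation field.
{\em Comm. Math. Phys.}, 207:249--290, 1999.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard.
Asymptotic completeness in quantum field theory. Massive Pauli--Fierz
Hamiltonians.
{\em Rev. Math. Phys.}, 11:383--450, 1999.

\bibitem{FFS} J.~Faupin, J.~Fr\"ohlich, and B.~Schubnel.
Analyticity of the self-energy in total momentum of an atom coupled to
the quantized radiation field.
arXiv:1308.2504.

\bibitem{Fr} J.~Fr\"ohlich.
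Existence of dressed one electron states in a class of persistent models.
{\em Fortschr. Phys.}, 22:159--198, 1974.

\bibitem{FGS} J.~Fr\"ohlich, M.~Griesemer, and B.~Schlein.
Asymptotic completeness for Compton scattering.
{\em Comm. Math. Phys.}, 252:415--476, 2004.

\bibitem{Gr} M.~Griesemer.
Exponential decay and ionization thresholds in non-relativistic quantum
electrodynamics.
{\em J. Funct. Anal.}, 210:321--340, 2004.

\bibitem{GLL} M.~Griesemer, E.~H.~Lieb, and M.~Loss.
Ground states in non-relativistic quantum electrodynamics.
{\em Invent. Math.}, 145:557--595, 2001.

\bibitem{HH} D.~Hasler and I.~Herbst.
Absence of ground states for a class of translation invariant models of
non-relativistic QED.
{\em Comm. Math. Phys.}, 279:769--787, 2008.

\bibitem{HS} D.~Hasler and O.~Siebert.
Ground states for translationally invariant Pauli--Fierz models at zero
momentum.
arXiv:2007.01250.

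\bibitem{Hi} F.~Hiroshima.
Multiplicity of ground states in quantum field models: applications of
asymptotic fields.
{\em J. Funct. Anal.}, 224:431--470, 2005.

\bibitem{LMS} M.~Loss, T.~Miyao, and H.~Spohn.
Lowest energy states in nonrelativistic QED: atoms and ions in motion.
{\em J. Funct. Anal.}, 243:353--393, 2007.

\bibitem{Si} I.~M.~Sigal.
Ground state and resonances in the standard model of non-relativistic QED.
{\em J. Stat. Phys.}, 134:899--939, 2009.

\bibitem{Z1} G.~M.~Zhislin.
A study of the spectrum of the Schr\"odinger operator for a system of
several particles (in Russian).
{\em Trudy Moskov. Mat. Obshch.}, 9:81--120, 1960.

\bibitem{Z2} G.~M.~Zhislin.
Spectrum of differential operators of quantum-mechanical many-particle
systems in spaces of functions of a given symmetry (in Russian).
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 33:590--649, 1969.

\end{thebibliography}

\end{document}
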